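\documentclass[11pt,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\dash}{\smallskip\noindent --\, }

\title{A short proof of the moment ratio bound for polynomials\\ and of its near tightness for Krawchouk polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirshner and Samorodnitsky bounded the ratio $\|f\|_p/\|f\|_2$, $p \ge 2$, for polynomials of degree $s$ on $\cube$, and showed that the Krawchouk polynomial $K_s$ nearly attains their bound. We give a short elementary proof of both statements, for every real $p \ge 2$ and every $s \le n/2$. The upper bound comes from Bonami's two-point argument, applied outside the hypercontractive range. The lower bound is one application of H\"older's inequality, and it removes a factor of $n$ from the original estimate. Nothing about $K_s$ is used beyond its definition.
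\end{abstract}

\section{Introduction}

This note is about the largest possible $p^{\mathrm{th}}$ moment of a polynomial of given degree and $\ell_2$ norm on the boolean cube. Write $H(x) = -x\log_2 x - (1-x)\log_2(1-x)$, with $0 \log_2 0 = 0$. For $p \ge 2$ and $0 \le x \le \frac12$ put
\begin{equation}
\label{eq:psi}
\psi(p,x) ~=~ (p-1) + \log_2\Big((1-\delta)^p + \delta^p\Big) - \frac p2 H(x) - px\log_2(1-2\delta),
\end{equation}
where $\delta \in \left[0,\frac12\right]$ is the solution (unique, by Section~\ref{sec:functions}) of
\begin{equation}
\label{eq:delta}
x ~=~ \left(\frac12 - \delta\right) \cdot \frac{(1-\delta)^{p-1} - \delta^{p-1}}{(1-\delta)^p + \delta^p}.
\end{equation}
The main theorem of Kirshner and Samorodnitsky \cite{KS} says that a polynomial $f$ of degree $s \le \frac n2$ on $\cube$ satisfies
\begin{equation}
\label{ineq:upper}
\frac{\E |f|^p}{\left(\E f^2\right)^{p/2}} ~\le~ 2^{\psi\left(p,\frac sn\right) \cdot n},
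\end{equation}
and that the Krawchouk polynomial of degree $s$ comes close to equality. We reprove this theorem, in a slightly stronger form.

Here is the idea. The familiar bound $\|f\|_p^2 \le (p-1)^s \|f\|_2^2$ follows from the hypercontractive inequality, which is the case $\lambda = p-1$, $c = 1$ of
\begin{equation}
\label{ineq:weighted}
\|f\|_p^2 ~\le~ c^n \sum_{S \subseteq [n]} \lambda^{|S|} \widehat f(S)^2.
\end{equation}
Since (\ref{ineq:upper}) is allowed to depend on $n$, there is no reason to insist on $c = 1$. We lower $\lambda$ and pay a factor $c$ for each coordinate. The best $c$ is found on a single coordinate, and then (\ref{ineq:weighted}) is an equality for a product function $F$. For a suitable $\lambda$, the resulting bound $\|f\|_p^2 \le c^n \lambda^s \|f\|_2^2$ is exactly (\ref{ineq:upper}). Testing the Krawchouk polynomial against $F^{p-1}$ gives the matching lower bound.

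\subsubsection*{Related work}

\dash The proof in \cite{KS} compares $f$ with a Krawchouk polynomial by induction on the dimension, using Hanner's inequality. It has to show that consecutive Krawchouk polynomials are almost extremal for that inequality, which takes a detailed study of their roots, of their ratios, and of the region carrying their $\ell_p$ norm. A subexponential error is then removed by passing to tensor powers. None of these steps is needed here, and no result of \cite{KS} is assumed.

\dash The case $p = 4$ goes back to \cite{KS4}. For this $p$, Aaronson \cite{Aaronson} proved that Krawchouk polynomials are exact maximizers among homogeneous polynomials. Our argument does not address exact maximizers.

\dash Proving an inequality on two points and extending it to the cube by Minkowski's inequality is the method of Bonami \cite{Bonami} and Beckner \cite{Beckner}; see also \cite[Chapter~9]{OD}. We use their induction unchanged. Testing against a Riesz product is also a classical device. Our contribution is the observation that, with the parameters of Proposition~\ref{pro:key}, these two tools give the whole theorem.

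\dash The work closest in spirit to ours is that of Yu \cite{Yu1,Yu2}, who generalized the noise operator inequalities that \cite{KS} derives from (\ref{ineq:upper}), by an information-theoretic reduction to a convexity problem on one coordinate. This proves a conjecture of Polyanskiy, who had also settled it in unpublished work (see \cite{KS,Yu1}). For later applications of (\ref{ineq:upper}) and of its consequences, see \cite{LS,Weinberger}.

\subsubsection*{Organization of the paper}

Notation and the formal statement occupy the next two subsections. Section~\ref{sec:functions} introduces four functions of one variable and expresses $\psi$ through them. The theorem is proved in Section~\ref{sec:proof}. The Appendix, on which the proof does not depend, checks two side facts about $\psi$.

\subsection{Background, definitions, and notation}

Functions on $\cube$ are real-valued, expectations refer to the uniform measure, and $\|f\|_p = (\E|f|^p)^{1/p}$. Let $r_i(z) = (-1)^{z_i}$, and let $W_S = \prod_{i \in S} r_i$ for $S \subseteq [n]$. The functions $W_S$ are an orthonormal basis, so $f = \sum_S \widehat f(S) W_S$ and $\E f^2 = \sum_S \widehat f(S)^2$. We say that $f$ is a {\it polynomial of degree at most $s$} if $\widehat f(S) = 0$ whenever $|S| > s$. The {\it Krawchouk polynomial} is $K_s = \sum_{|S| = s} W_S$; thus $\E K_s^2 = \binom ns$.

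Apart from the inequalities of H\"older and Minkowski, we quote only the following form of Stirling's estimate \cite[Chapter~10, Lemma~7]{MS}: for $1 \le s \le n-1$,
\begin{equation}
\label{ineq:binomial}
\binom ns ~\ge~ \sqrt{\frac{n}{8s(n-s)}} \cdot 2^{H\left(\frac sn\right) \cdot n}.
\end{equation}

\subsection{The result}

\begin{theorem}
\label{thm:main}
Let $p \ge 2$ be real, and let $n \ge 1$ and $0 \le s \le \frac n2$ be integers. Every nonzero polynomial $f$ of degree at most $s$ on $\cube$ satisfies (\ref{ineq:upper}). In the other direction, if $s \ge 1$ then
\begin{equation}
\label{ineq:lower}
2^{\psi\left(p,\frac sn\right) \cdot n}
~\le~ \left(\frac{2^{H\left(\frac sn\right) \cdot n}}{\binom ns}\right)^{p/2} \cdot \frac{\E |K_s|^p}{\left(\E K_s^2\right)^{p/2}}
~\le~ (8s)^{p/4} \cdot \frac{\E |K_s|^p}{\left(\E K_s^2\right)^{p/2}}.
\end{equation}
\end{theorem}

\noindent {\bf Discussion.}

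\dash This contains Theorem~1.3 of \cite{KS}, together with its extension to non-homogeneous polynomials (Corollary~1.4 there). In place of $(8s)^{p/4}$, that theorem has $n \cdot C^p \cdot s^{p/4}$ with an unspecified absolute constant $C$.

\dash When $s = 0$ we have $\delta = \frac12$ and $\psi(p,0) = 0$, while $f$ is constant. So (\ref{ineq:upper}) is then an equality for every $f$, including $K_0$. From now on $s \ge 1$.

\section{Some univariate functions}
\label{sec:functions}

Fix $p \ge 2$. For $0 \le u \le 1$ let
\[
A(u) = \frac{(1+u)^{p-1} + (1-u)^{p-1}}{2}, \qquad B(u) = \frac{(1+u)^{p-1} - (1-u)^{p-1}}{2},
\]
\[
M(u) = \frac{(1+u)^{p} + (1-u)^{p}}{2}, \qquad g(u) = \frac{B(u)}{A(u)}.
\]
In other words, $(1 + u r_i)^{p-1} = A(u) + B(u) r_i$ and $\E (1+ur_i)^p = M(u)$. Note that
\begin{equation}
\label{eq:M}
M = A + uB \qquad \mbox{and} \qquad M' = pB.
\end{equation}

\begin{lemma}
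\label{lem:g}
The function $g$ is increasing and concave on $[0,1]$, with $g(0) = 0$ and $g(1) = 1$. Consequently, $g(u)/u$ is nonincreasing on $(0,1]$ and is at least $1$.
\end{lemma}

\begin{proof}
The values at the endpoints are immediate. For $0 \le u < 1$ the quotient rule gives
\[
g'(u) ~=~ (p-1) \cdot \frac{\left(1-u^2\right)^{p-2}}{A(u)^2} ~>~ 0.
\]
Since $p \ge 2$, the numerator is nonincreasing, and $A' = \frac{p-1}{2}\left((1+u)^{p-2} - (1-u)^{p-2}\right) \ge 0$. So $g'$ is nonincreasing.
\end{proof}

We now rewrite $\psi$ in the variable $t = 1 - 2\delta$, as is also done in \cite{Weinberger}. Equations (\ref{eq:delta}) and (\ref{eq:psi}) become
\begin{equation}
\label{eq:x}
x ~=~ \frac{tB(t)}{M(t)} ~=~ \frac{t g(t)}{1 + t g(t)}
\end{equation}
and
\begin{equation}
\label{eq:psi-t}
2^{\psi(p,x)} ~=~ M(t) \cdot t^{-px} \cdot 2^{-\frac p2 H(x)}.
\end{equation}
By the lemma, $t g(t)$ increases strictly from $0$ to $1$ on $[0,1]$. Hence each $x \in \left[0,\frac12\right]$ determines a unique $t \in [0,1]$, and $t > 0$ if $x > 0$.

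\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The upper bound rests on the following statement, which is proved in Section~\ref{subsec:key}.

\begin{proposition}
\label{pro:key}
Let $0 < t \le 1$, and put
\[
\lambda = \frac{g(t)}{t}, \qquad c = \frac{M(t)^{2/p}}{1 + \lambda t^2}.
\]
Then (\ref{ineq:weighted}) holds for every $n \ge 0$ and every function $f$ on $\cube$.
\end{proposition}

In both parts of the theorem we take $x = \frac sn$ and let $t \in (0,1]$ be given by (\ref{eq:x}). We will use the identity $x^s(1-x)^{n-s} = 2^{-H(x) n}$.

\begin{proof}[Proof of (\ref{ineq:upper})]
By (\ref{eq:x}) we have $\lambda t^2 = \frac{x}{1-x}$, and so $c = (1-x) M(t)^{2/p}$. By Lemma~\ref{lem:g}, $\lambda \ge 1$. Therefore, for $f$ of degree at most $s$, the proposition and (\ref{eq:psi-t}) give
\[
\frac{\|f\|_p^2}{\|f\|_2^2} ~\le~ c^n \lambda^s ~=~ M(t)^{2n/p} \cdot t^{-2s} \cdot x^s (1-x)^{n-s} ~=~ 2^{\frac 2p \psi(p,x) n}.
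\]
Now raise both sides to the power $\frac p2$.
\end{proof}

\begin{proof}[Proof of (\ref{ineq:lower})]
Write $A, B, M$ for the values of these functions at $t$. By (\ref{eq:x}) and (\ref{eq:M}), $B = xM/t$ and $A = (1-x)M$. The nonnegative function $F = \prod_{i=1}^n (1 + t r_i)$ satisfies $\E F^p = M^n$ and $F^{p-1} = \prod_{i=1}^n (A + B r_i)$. By H\"older's inequality,
\[
\|K_s\|_p \cdot M^{\frac{p-1}{p} n} ~\ge~ \E \left[K_s F^{p-1}\right] ~=~ \binom ns A^{n-s} B^s ~=~ \binom ns \, 2^{-H(x) n} \, t^{-s} M^n.
\]
Hence, by (\ref{eq:psi-t}),
\[
\E |K_s|^p ~\ge~ \binom ns^{p} \, 2^{-pH(x) n} \, t^{-ps} M^n ~=~ \binom ns^p \, 2^{-\frac p2 H(x) n} \cdot 2^{\psi(p,x) n}.
\]
Dividing by $\left(\E K_s^2\right)^{p/2} = \binom ns^{p/2}$ gives the first inequality in (\ref{ineq:lower}). The second follows from (\ref{ineq:binomial}).
\end{proof}

\subsection{Proof of Proposition~\ref{pro:key}}
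\label{subsec:key}

\noindent {\bf Two points.} We claim that for all real $a$ and $b$,
\begin{equation}
\label{ineq:two-point}
\left(\frac{|a+b|^p + |a-b|^p}{2}\right)^{2/p} ~\le~ c \left(a^2 + \lambda b^2\right).
\end{equation}
The signs of $a$ and $b$ affect neither side. The left side is symmetric in $a$ and $b$, and $\lambda \ge 1$, so it is enough to treat $a \ge b \ge 0$. By homogeneity we may take $a = 1$ and $b = u \in [0,1]$. The claim is then that
\[
\Phi(u) ~=~ \frac{M(u)^{2/p}}{1 + \lambda u^2}
\]
attains its maximum over $[0,1]$ at $u = t$. By (\ref{eq:M}),
\[
\frac{\Phi'(u)}{2\Phi(u)} ~=~ \frac{g(u)}{1 + u g(u)} - \frac{\lambda u}{1 + \lambda u^2} ~=~ \frac{g(u) - \lambda u}{\big(1 + u g(u)\big)\big(1 + \lambda u^2\big)}.
\]
For $u > 0$ this has the sign of $\frac{g(u)}{u} - \frac{g(t)}{t}$. By Lemma~\ref{lem:g}, it is nonnegative for $u \le t$ and nonpositive for $u \ge t$, which proves (\ref{ineq:two-point}).

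\medskip

\noindent {\bf Induction on $n$.} For $n = 0$, (\ref{ineq:weighted}) is an equality. For $n \ge 1$ write $f = f_0 + r_n f_1$, where $f_0$ and $f_1$ depend only on the first $n-1$ coordinates. Apply (\ref{ineq:two-point}) for each value of these coordinates, and then use the triangle inequality for the $\ell_{p/2}$ norm:
\[
\|f\|_p^2 ~\le~ c \left\|f_0^2 + \lambda f_1^2\right\|_{p/2} ~\le~ c \left(\|f_0\|_p^2 + \lambda \|f_1\|_p^2\right).
\]
For $S \subseteq [n-1]$ we have $\widehat{f_0}(S) = \widehat f(S)$ and $\widehat{f_1}(S) = \widehat f(S \cup \{n\})$. So, by the induction hypothesis, the right side is at most $c^n \sum_{S \subseteq [n]} \lambda^{|S|} \widehat f(S)^2$. This proves the proposition, and with it Theorem~\ref{thm:main}. \qed

\section{Appendix: Two facts about the function $\psi$}

Both facts are from \cite{KS}. We verify them so that our statement can be compared with that paper without appeal to its lemmas. As before, $t$ is given by (\ref{eq:x}).

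\subsubsection*{The other formula for $\psi$}

The introduction of \cite{KS} defines $\psi$ by (\ref{eq:psi}). Section~2 of that paper describes it as
\begin{equation}
\label{eq:other}
H(y) - 1 + p\tau - \frac p2 H(x), \qquad \mbox{with} \quad \tau = H(x) + \int_0^y \log_2 \rho(z) \, dz.
\end{equation}
Here $y \in \left[0,\frac12\right]$ is determined by $y^{1/p}(1-y)^{1-1/p} + y^{1-1/p}(1-y)^{1/p} = 1-2x$, and $\rho(z)$ is the larger root of $Q_z(\rho) = (1-z)\rho^2 - (1-2x)\rho + z$. Both formulas give $0$ at $x = 0$ and $\frac p2 - 1$ at $x = \frac12$, so let $0 < x < \frac12$. Consider the usual saddle point exponent (cf.\ \cite{Pol})
\[
G(z,u) ~=~ (1-z)\log_2(1+u) + z\log_2(1-u) - x\log_2 u, \qquad 0 < u < 1.
\]
Clearing denominators shows that $\frac{\partial G}{\partial u} = 0$ if and only if $Q_z\left(\frac{1-u}{1+u}\right) = 0$.

Put $y = \frac{(1-t)^p}{2M(t)} < \frac12$, so that $1 - y = \frac{(1+t)^p}{2M(t)}$. By (\ref{eq:x}), $\frac{\partial G}{\partial u}(y,t) = 0$. Thus $\frac{1-t}{1+t} = \big(\frac{y}{1-y}\big)^{1/p}$ is a root of $Q_y$, which is precisely the equation determining $y$. It is the larger root, since its square is at least the product $\frac{y}{1-y}$ of the two roots.

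For $0 \le z < y$ the roots of $Q_z$ are real and distinct, because the discriminant decreases in $z$. They lie in $[0,1)$, because their sum is positive, their product is in $[0,1)$, and $Q_z(1) > 0$. Write $\rho(z) = \frac{1-u(z)}{1+u(z)}$. Then $u(0) = \frac{x}{1-x}$, $u(y) = t$, and
\[
G(0,u(0)) = H(x), \qquad \frac{d}{dz} G(z,u(z)) = \log_2 \rho(z).
\]
Hence $p\tau = pG(y,t) = 1 + \log_2 M(t) - H(y) - px\log_2 t$, and (\ref{eq:other}) agrees with (\ref{eq:psi-t}).

\subsubsection*{Comparison with the hypercontractive bound}

Let $p > 2$ and $x > 0$. We show that $2^{\psi(p,x)} < (p-1)^{px/2}$. Define $v > 0$ by $(p-1)v^2 = \frac{x}{1-x} = tg(t)$. The formula for $g'$ shows that $g(t) < (p-1)t$, so $v < t$. The logarithmic derivative of $M(u)u^{-px}$ is $\frac pu \big(\frac{ug(u)}{1+ug(u)} - x\big)$, which is negative on $(0,t)$. Also, as the parameter of Proposition~\ref{pro:key} tends to $0$ we have $\lambda \to p-1$ and $c \to 1$, so (\ref{ineq:two-point}) gives $M(v)^{2/p} \le 1 + (p-1)v^2 = \frac{1}{1-x}$. Therefore
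\[
2^{\frac 2p \psi(p,x)} ~<~ M(v)^{2/p} \, v^{-2x} \, 2^{-H(x)} ~\le~ \frac{v^{-2x} \, 2^{-H(x)}}{1-x} ~=~ (p-1)^x.
\]

\end{document}
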